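\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{float}
\usepackage{tabularx}
\usepackage{booktabs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\bM}{\mathbf M}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ii}{\mathrm i}

\title{\textbf{Isoparametric Focal Cones: Area Minimization Modulo 2}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
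\maketitle

\begin{abstract}
We prove that both focal cones of the isoparametric foliation of $\mathbb S^7$ with $g=6$, $m=1$ are area-minimizing modulo $2$. This is the case of the problem of Tang and Zhang \cite{TZ20} left open by Liu \cite{Liu26} and by Cui, Jiao and Zhu \cite{CJZ26}. It follows that every isoparametric focal cone is area-minimizing modulo $2$. The proof uses a new criterion based on families of curved discs.
\end{abstract}

\noindent\textbf{Keywords.} Area-minimizing; Isoparametric foliations; Determinantal varieties; Currents modulo $2$.

\noindent\textbf{2020 Mathematics Subject Classification.} 49Q05, 49Q15, 53A10, 53C40.

\tableofcontents

\section{Introduction}

Few methods can show that a nonorientable cone minimizes area. Calibrations require an orientation, and Murdoch's twisted calibrations \cite{Mur91} restrict the competitors. Lawlor's retractions \cite{Law91} work modulo $2$ when the curvature of the link is small relative to its dimension. Morgan's averages of orthogonal projections \cite{Mor84,Mor87}, developed by Liu into the moderation criterion \cite{Liu26}, reach some cones with larger curvature. Isoparametric geometry provides a natural test for these methods.

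\begin{definition}[Focal cones]
An isoparametric hypersurface of a sphere with $g\geq2$ distinct principal curvatures has $g\in\{2,3,4,6\}$, and its multiplicities alternate between two values $m_1,m_2$. For $g=3,6$ these values coincide and are denoted by $m$. The hypersurface has two focal submanifolds, both minimal \cite{CR15}. The cones over them are its \emph{focal cones}.
\end{definition}

Tang and Zhang \cite{TZ20} proved that focal cones are area-minimizing unless $g\geq3$ and $(m_1,m_2)=(1,1)$, and asked about the remaining cones. Liu \cite{Liu26} settled $g=3$, the cone over the Veronese surface. Cui, Jiao and Zhu \cite{CJZ26} proved that the determinantal cones $C(r+1,r+2,r)$, consisting of the real $(r+1)\times(r+2)$ matrices of rank at most $r$, minimize modulo $2$. This completed the classification of Kerckhove and Lawlor \cite{KL99}, and the case $r=1$ settled $g=4$. They recorded the following as the one case still open.

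\begin{question}\label{q:main}
Are the two focal cones with $g=6$, $m=1$ area-minimizing modulo $2$?
\end{question}

These cones $C_\pm\subset\R^8$ have dimension six. Their links are noncongruent and diffeomorphic to $\mathbb S^3\times\mathbb{RP}^2$ \cite{Miy93}. The cone $C_+$ is a linear section of $C(3,4,2)$. Table~\ref{tab:status} shows where the problem stands.

\begin{table}[H]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabularx}{\textwidth}{lXX}
\toprule
Focal cone & Earlier status & This paper\\
\midrule
$(m_1,m_2)\neq(1,1)$ & Minimizing \cite{TZ20} & --\\
$g=3$, $m=1$ & Mod $2$ minimizing \cite{Liu26} & --\\
$g=4$, $C(2,3,1)$ & Mod $2$ minimizing \cite{CJZ26} & --\\
$g=4$, quadric in $\C^3$ & Calibrated & Mod $2$ minimizing\\
$g=6$, $m=1$, $C_-$ & Open & Mod $2$ minimizing\\
$g=6$, $m=1$, $C_+$ & Open & Mod $2$ minimizing, not strictly stable\\
\bottomrule
\end{tabularx}
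\caption{The focal-cone problem.}\label{tab:status}
\end{table}

\paragraph{Main results.}
We answer Question~\ref{q:main} affirmatively. Each of $C_+$ and $C_-$, truncated to a ball, is the unique mass minimizer modulo $2$ with its boundary (Theorems~\ref{thm:minus} and~\ref{thm:plus}). Hence \emph{every isoparametric focal cone is area-minimizing modulo $2$} (Theorem~\ref{thm:all}).

The proof counts intersections of a competitor with the rotations and dilations of one curved disc, which meets the cone once and runs out to infinity. The radial profile of the disc is an idea of Lawlor \cite{Law91}, used equivariantly in \cite{HKT00}. Averaging over fibres that are not normal to the cone comes from Morgan and Liu, whose fibres are planes. A Cauchy--Schwarz step, like the one in \cite{CJZ26}, reduces the problem to three $2\times2$ matrix inequalities in one variable. The new ingredient is the twisting of the disc along the group orbits.

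We also show that $C_+$ lies exactly on the threshold of stability (Proposition~\ref{prop:stab}). This explains why its disc has to be chosen with more care.

\paragraph{Organization.}
Section~\ref{sec:model} describes the cones, and Section~\ref{sec:criterion} proves the criterion. Sections~\ref{sec:minus} and~\ref{sec:plus} apply it to $C_-$ and $C_+$. Section~\ref{sec:stab} treats stability, and Section~\ref{sec:all} completes the classification.

\section{The focal cones with $g=6$ and $m=1$}\label{sec:model}

Let $e_1,e_2,e_3$ be the imaginary quaternion units, and put $R_j(t)=\exp(te_j/2)$. Conjugation by $R_j(t)$ rotates $\operatorname{Im}\HH$ through the angle $t$ about $e_j$. Set
\[
V=\Bigl\{X\in\operatorname{Hom}_\R(\operatorname{Im}\HH,\HH):\ \sum_je_jX(e_j)=0\Bigr\}\cong\R^8,
\]
with the Frobenius norm. The group $K=Sp(1)\times Sp(1)$ acts orthogonally on $V$ by
\[
\bigl((p,q)X\bigr)(v)=p\,X(\bar pvp)\,\bar q.
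\]
Define left-invariant forms on $K$ by $2\bar p\,dp=\sum a^je_j$ and $2\bar q\,dq=\sum b^je_j$. We give $K$ the bi-invariant volume form $\bigwedge_ja^j\wedge b^j$.

With $\theta_j=\theta+2\pi j/3$, define unit-speed great circles by
\[
X_+(\theta)e_j=\sqrt{2/3}\,\sin\theta_j\;e_j,\qquad X_-(\theta)=X_+(\theta+\pi/2).
\]
Let $M_\pm=KX_\pm(0)$, and let $C_\pm$ be the cone over $M_\pm$.

\begin{lemma}\label{lem:metric}
Fix a sign, and let $\Psi(\rho,\theta,\ell)=\rho\,\ell X_\pm(\theta)$ for $\ell\in K$. The Euclidean metric pulls back to
\begin{equation}\label{eq:metric}
d\rho^2+\rho^2\Bigl(d\theta^2+\sum_{j=1}^3|\omega^j|^2\Bigr),\qquad
\omega^j=\bigl(h_ja^j,\ \tfrac12b^j+v_ja^j\bigr),
\end{equation}
where $h_j=|\sin2\theta_j|$ and $v_j=\frac12\pm\cos2\theta_j$.

On $(0,\infty)\times(0,\pi/6)\times K$, the map $\Psi$ is an eight-sheeted covering of $U=V\setminus(C_+\cup C_-)$, with volume element $\frac1{32}\rho^7\sin6\theta\,d\rho\,d\theta\,d\ell$. The deck group is
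\[
Q=\{(u,u):u=\pm1,\pm e_1,\pm e_2,\pm e_3\}.
\]
The element $(e_j,e_j)$ fixes $d\rho,d\theta,\omega^j$ and negates the other two $\omega^i$.
\end{lemma}

\begin{proof}
Let $Xe_j=\lambda_je_j$ and $Z=\frac12(ae_3,be_3)$. Then
\begin{equation}\label{eq:ZX}
\begin{gathered}
(ZX)e_1=\bigl(\tfrac{a+b}2\lambda_1-a\lambda_2\bigr)e_2,\qquad
(ZX)e_2=\bigl(a\lambda_1-\tfrac{a+b}2\lambda_2\bigr)e_1,\\
(ZX)e_3=\tfrac{b-a}2\lambda_3.
\end{gathered}
\end{equation}
For $X=X_+(\theta)$ this gives
\[
|ZX|^2=\tfrac14(a-b)^2\sin^2\theta+\tfrac14(3a+b)^2\cos^2\theta
=a^2\sin^22\theta+\bigl(\tfrac12b+(\tfrac12+\cos2\theta)a\bigr)^2.
\]
The other indices follow cyclically. The three indices involve disjoint sets of off-diagonal matrix entries. This proves \eqref{eq:metric} for $X_+$, and shifting $\theta$ proves it for $X_-$. The volume element follows from $h_1h_2h_3=\frac14|\sin6\theta|$.

Thus $K$ acts on $\mathbb S^7$ with cohomogeneity one, $X_\pm$ is a normal geodesic, and the singular orbits occur at $\theta\in\frac\pi6\mathbb Z$. For $0<\theta<\pi/6$ the singular values of $X_\pm(\theta)$ are distinct. So if $(p,q)$ fixes this matrix, then $p\in\{\pm1,\pm e_j\}$. The group $Q$ does fix it, and the second factor of $K$ acts freely. The stabilizer is therefore $Q$, and $[0,\pi/6]$ parametrizes the orbit space. The two singular orbits are $M_+$ and $M_-$, since $X_+(0)$ has rank two and $X_-(0)$ has rank three. The last assertion describes conjugation by $e_j$.
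\end{proof}

The principal orbits are isoparametric, and their focal submanifolds $M_\pm$ are at distance $\pi/6$. Hence $g=6$ and $m=1$. Such a foliation is unique up to congruence \cite{DN85}, so $C_\pm$ are the cones of Question~\ref{q:main}. Note that $C_+=\{X\in V:\operatorname{rank}X\leq2\}$.

For $|\theta|<\pi/6$ we use the abbreviations
\[
x=\frac{\sin2\theta}{\sqrt3},\qquad\kappa=\cos2\theta,\qquad\sigma=\sin^2\theta,\qquad w=1-4x^2.
\]
Then $|x|<\frac12$, and
\begin{equation}\label{eq:basic}
\kappa^2=1-3x^2,\qquad x^2=\tfrac43\sigma(1-\sigma),\qquad\tfrac34x^2\leq\sigma\leq x^2,\qquad\sin6\theta=3\sqrt3\,xw.
\end{equation}
Moreover $h_1=\frac{\sqrt3}2(\kappa+x)$ and $\cos2\theta_1=-\frac12+\sigma+\frac32x$. Replacing $x$ by $-x$ gives the values for $j=2$.

\section{A criterion using curved discs}\label{sec:criterion}

We follow \cite{Fed69} for currents modulo $2$. Fix a sign and drop it from $X_\pm,M_\pm,C_\pm$. Let $T=\llbracket C\cap\mathbb B_1\rrbracket_2$. Put
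\[
\zeta_+(t)=\bigl(R_3(t),R_3(-3t)\bigr),\qquad\zeta_-(t)=\bigl(R_3(t),R_3(t)\bigr).
\]
By \eqref{eq:metric}, the curve $t\mapsto\zeta(t)X(\theta)$ has speed $2\sin\theta$. So $\zeta$ fixes $X(0)$ and turns the normal plane of $C$ there exactly once as $t$ runs over $[0,\pi]$. Also $\zeta(\pi)=(e_3,e_3)\in Q$.

For $\mathbf y\in\R^n$ write $\mathbf y^{\otimes2}=\mathbf y\mathbf y^T$. Brackets $\langle\,\cdot\,\rangle$ denote the mean over $t\in[0,\pi]$. Inequalities between symmetric matrices refer to their quadratic forms.

\begin{definition}[Sweep]\label{def:sweep}
A \emph{sweep} consists of smooth maps $f:[0,\pi/6)\to(0,1]$ and $k:[0,\pi/6)\times\R\to K$ such that
\[
f(0)=1,\qquad\lim_{\theta\to\pi/6}f(\theta)=0,\qquad k(0,t)=\zeta(t),\qquad k(\theta,t+\pi)=k(\theta,t)\zeta(\pi).
\]
Write $k^*\omega^j=\omega^j_\theta\,d\theta+\omega^j_t\,dt$ and $F=f^2+(f')^2/36$. Define the $2\times2$ matrices
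\begin{equation}\label{eq:G}
G_j(\theta)=\frac{f^2}{F}\bigl\langle(\omega^j_\theta)^{\otimes2}\bigr\rangle
+\frac{9F}{\sin^26\theta}\bigl\langle(\omega^j_t)^{\otimes2}\bigr\rangle,\qquad j=1,2,3.
\end{equation}
The sweep is \emph{admissible} if $G_j(\theta)<I$ for all $j$ and all $0<\theta<\pi/6$.
\end{definition}

\begin{theorem}\label{thm:criterion}
If an admissible sweep exists, then $T$ is the unique mass minimizer modulo $2$ with boundary $\llbracket M\rrbracket_2$.
\end{theorem}

\begin{proof}
Let $S$ be a minimizer; one exists by compactness. Its support $A$ lies in $\overline{\mathbb B}_1$. By the monotonicity formula, $A$ is rectifiable and $\|S\|=\cH^6\llcorner A$. Set
\[
\Gamma(\theta,t)=f(\theta)^{-1/6}\,k(\theta,t)X(\theta).
\]
This is a proper continuous map of an open disc with polar coordinates $(\theta,2t)$. Its centre goes to $X(0)$ and all other points go to $U$.

\medskip\noindent\textbf{Step 1. The disc $\lambda\gamma\Gamma$ meets $A$ for every $(\lambda,\gamma)\in(0,1)\times K$.}
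Cut the disc along a circle $\theta=\text{const}$ whose image lies outside $\overline{\mathbb B}_1$. Cap it off in the simply connected set $V\setminus\overline{\mathbb B}_1$. We obtain a map $\mathbb S^2\to V\setminus M$ that meets $\spt T$ only at the centre of the disc.

The loops $t\mapsto k(s\theta,t)X(\theta)$, $0\leq s\leq1$, deform a small circle about the centre into a meridian of $C$, without meeting $C$. Hence the sphere has linking number $1$ with $M$ modulo $2$. It must therefore meet the support of every mod $2$ current bounded by $M$. The cap misses $A$, so the disc meets $A$.

\medskip\noindent\textbf{Step 2. The measure of the discs meeting $A$.}
Give $(0,\infty)\times K$ the measure $\mu=c\lambda^5\,d\lambda\,d\gamma$, with $c=\cH^5(M)/|K|$. The centre map $(\lambda,\gamma)\mapsto\lambda\gamma X(0)$ pushes $\mu$ forward to $\cH^6\llcorner C$. In particular $\mu((0,1)\times K)=\bM(T)$.

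The $\epsilon$-tube about $M$ in $\mathbb S^7$ has volume asymptotic to $\pi\epsilon^2\cH^5(M)$. By Lemma~\ref{lem:metric}, this volume equals $\frac{|K|}{256}\int_0^\epsilon\sin6\theta\,d\theta$. Hence $c=3/(256\pi)$.

The discs whose centre lies in $A$ have measure at most $\cH^6(A\cap C)$. All other discs meeting $A$ have parameters in the image of
\[
\Pi:\Psi^{-1}(A\cap U)\times[0,\pi]\to(0,\infty)\times K,\qquad
\Pi(\rho,\theta,\ell,t)=\bigl(\rho f^{1/6},\ \ell\,k(\theta,t)^{-1}\bigr).
\]
To compute the Jacobian, use $(\lambda,\gamma,\theta,t)$ as coordinates on the ambient nine-dimensional product, where $(\lambda,\gamma)=\Pi$. Up to sign,
\[
\operatorname{vol}_V\wedge dt=\frac{\rho^8\sin6\theta}{32}\,\frac{d\lambda}{\lambda}\wedge d\gamma\wedge d\theta\wedge dt,\qquad\lambda^6=\rho^6f.
\]
Thus $\Pi^*\mu$ is $32cf/(\rho^2\sin6\theta)$ times the contraction of $\operatorname{vol}_V\wedge dt$ with the coordinate fields of $\theta$ and $t$. These fields project to $\rho E_\theta$ and $\rho E_t$ in $V$, where in the orthonormal frame given by \eqref{eq:metric}
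\[
E_\theta=\bigl(-f'/(6f),\,1;\ \omega^1_\theta;\ \omega^2_\theta;\ \omega^3_\theta\bigr),\qquad
E_t=\bigl(0,0;\ \omega^1_t;\ \omega^2_t;\ \omega^3_t\bigr).
\]
If $\xi$ is a unit tangent $6$-vector of $A$, the Jacobian of $\Pi$ is therefore
\[
\frac1{8\pi}\,\frac{3f}{\sin6\theta}\,|E_\theta\wedge E_t\wedge\xi|
=\frac1{8\pi}|Y_1\wedge Y_2\wedge\xi|,\qquad
Y_1=\frac f{\sqrt F}E_\theta,\quad Y_2=\frac{3\sqrt F}{\sin6\theta}E_t.
\]

\medskip\noindent\textbf{Step 3. Averaging.}
Let $\nu$ be the normal $2$-plane of $\xi$. The area of a parallelogram in $\nu$ is at most half the sum of the squares of two adjacent sides, so
\[
|Y_1\wedge Y_2\wedge\xi|\leq\tfrac12\tr_\nu\bigl(Y_1^{\otimes2}+Y_2^{\otimes2}\bigr).
\]
Average over $t$ and over the eight sheets. The four two-dimensional blocks of the frame carry distinct characters of $Q$, so the off-diagonal blocks vanish. The average of $Y_1^{\otimes2}+Y_2^{\otimes2}$ is
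\[
\Theta=G_0\oplus G_1\oplus G_2\oplus G_3,
\]
where $G_0$ is the projection onto the unit vector $fF^{-1/2}(-f'/(6f),1)$. By admissibility, $\Theta$ has the simple eigenvalue $1$ and all its other eigenvalues are smaller. So $\frac12\tr_\nu\Theta<1$. Step 1 and the area formula now give
\[
\bM(T)\leq\cH^6(A\cap C)+\int_{A\cap U}\tfrac12\tr_\nu\Theta\,d\cH^6\leq\cH^6(A)=\bM(S).
\]

Since $S$ is minimizing, equality holds, and this forces $\cH^6(A\setminus C)=0$. Hence $S-T$ is a compactly supported cycle in $C$. The manifold $C\setminus\{0\}$ is connected and unbounded, so the constancy theorem gives $S=T$.
\end{proof}

For the untwisted choice $k=\zeta(t)$, the condition $G_3\leq I$ is Lawlor's inequality $F\leq\sin^26\theta/(36\sin^2\theta)$. It has no solution here. It forces $f'(0)=0$, and for $f=1-a\theta^2+\cdots$ it requires $2a-a^2/9\geq35/3$. Twisting shortens the loops in the block $j=3$, at the cost of motion in the blocks $j=1,2$.

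\section{The cone $C_-$}\label{sec:minus}

For $p=R_3(rt)R_1(\phi)R_3(st)$ with constants $r,s$, differentiation gives
\begin{equation}\label{eq:euler}
a^1+\ii a^2=e^{-\ii st}(d\phi+\ii r\sin\phi\,dt),\qquad a^3=(r\cos\phi+s)\,dt.
\end{equation}
Define $\phi=\phi(\theta)$ by $\sin(\phi/2)=x/\sqrt5$, and take
\begin{equation}\label{eq:sweepminus}
f=w^2,\qquad k=\bigl(R_3(2t)R_1(\phi)R_3(-t),\ R_3(2t)R_1(-2\phi)R_3(-t)\bigr).
\end{equation}
Since $R_3(2\pi)=-1$, this is a sweep for $C_-$.

\begin{proposition}\label{prop:minus}
The sweep \eqref{eq:sweepminus} is admissible.
\end{proposition}

\begin{proof}
Here $0<x<\frac12$ and $F=w^2P$, where
\[
P=w^2+\tfrac{256}{27}x^2\kappa^2=1+\tfrac{40}{27}x^2-\tfrac{112}9x^4.
\]
The two coefficients in \eqref{eq:G} are $w^2/P$ and $P/(3x^2)$. As $\kappa^2\geq w$,
\begin{equation}\label{eq:P}
w(1+5x^2)\leq P\leq1+\tfrac32x^2-12x^4.
\end{equation}
Put $\epsilon=1-\cos\phi=\frac25x^2$. It suffices to show $\tr G_j<1$.

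\medskip\noindent\textbf{The block $j=3$.}
By \eqref{eq:euler}, $\omega^3_\theta=0$ and
\[
\omega^3_t=\bigl(\sqrt3\,x(1-2\epsilon),\ 2\sigma(1-2\epsilon)-3\epsilon+2\epsilon^2\bigr).
\]
By \eqref{eq:basic}, $2\sigma=\frac32x^2+2\sigma^2$ lies between $\frac32x^2$ and $\frac32x^2+2x^4$. So the second entry lies between $0$ and $\frac3{10}x^2+\frac{28}{25}x^4$. Therefore
\[
\frac{|\omega^3_t|^2}{3x^2}\leq\bigl(1-\tfrac45x^2\bigr)^2+\frac{x^2}3\bigl(\tfrac3{10}+\tfrac{28}{25}x^2\bigr)^2\leq1-\tfrac32x^2+x^4.
\]
By \eqref{eq:P}, the sum of this quantity and $P$ is less than $2$. Their product, which is $\tr G_3$, is thus less than $1$.

\medskip\noindent\textbf{The blocks $j=1,2$.}
By \eqref{eq:euler},
\[
\omega^j_\theta=a^j_\theta\,(h_j,v_j-1),\qquad\omega^j_t=a^j_t\,(h_j,v_j-\cos\phi),
\]
with
\[
\langle(a^j_\theta)^2\rangle=\tfrac12(\phi')^2=\frac8{15}\,\frac{1-3x^2}{1-x^2/5}\leq\tfrac8{15}\bigl(1-\tfrac{14}5x^2\bigr),\qquad
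\langle(a^j_t)^2\rangle=2\sin^2\phi\leq\tfrac85x^2.
\]
For $y\in\{1,\cos\phi\}$, the expression
\[
h_j^2+(v_j-y)^2=1+(2y-1)\cos2\theta_j+(y-\tfrac12)^2
\]
is largest for $j=1$. Since $v_1=1-\sigma-\frac32x\leq\cos\phi$, it is then largest for $y=1$, where it equals $\frac34+\sigma+\frac32x\leq\frac34(1+2x+\frac43x^2)$. Hence
\[
\tr G_j\leq\tfrac25\bigl(1+2x+\tfrac43x^2\bigr)B,\qquad B=\frac{w^2}P\bigl(1-\tfrac{14}5x^2\bigr)+P.
\]
By \eqref{eq:P},
\begin{align*}
(1+5x^2)B&\leq(1-4x^2)\bigl(1-\tfrac{14}5x^2\bigr)+(1+5x^2)\bigl(1+\tfrac32x^2-12x^4\bigr)\\
&=2-\tfrac1{10}x^2(3-67x^2+600x^4)\leq2,
\end{align*}
because $67^2<4\cdot3\cdot600$. Finally,
\[
1-\tr G_j\geq1-\frac{4(1+2x+\frac43x^2)}{5(1+5x^2)}=\frac{1-8x+\frac{59}3x^2}{5(1+5x^2)}>0.\qedhere
\]
\end{proof}

Theorem~\ref{thm:criterion} and scaling give the first half of the answer.

\begin{theorem}\label{thm:minus}
The cone $C_-$ is area-minimizing modulo $2$. Its intersection with any ball centred at the origin is the unique minimizer with that boundary.
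\end{theorem}

\section{The determinantal cone $C_+$}\label{sec:plus}

\subsection{The sweep}

Define functions of $\theta$ by
\[
\sin\phi=x,\qquad\tan\frac\chi2=\tan^2\theta,\qquad\varepsilon=\frac{2x\phi'}{\cos^2(\phi/2)},
\]
with $\phi(0)=\chi(0)=0$. Take $f=\cos^23\theta$ and $k=(p,q)$, where
\begin{equation}\label{eq:sweepplus}
\begin{aligned}
p&=R_1\bigl(-\textstyle\int_0^\theta\varepsilon\bigr)\,R_3(2t)\,R_1(\phi)\,R_3(-t),\\
q&=R_3(-2t)\,R_2(2\theta)\,R_3(-2t)\,R_1(-\chi)\,R_3(t).
\end{aligned}
\end{equation}
This is a sweep for $C_+$. The factors $R_1(\phi)$ and $R_2(2\theta)$ shorten the loops. The terms involving $\varepsilon$ and $\chi$ cancel errors of first order in $\theta$ in $G_1$ and $G_2$.

Set
\[
D=1-\tfrac43\sigma,\quad d=1-\tfrac83\sigma,\quad\alpha=\frac{1-\sigma}{D^2},\quad
\beta=\frac\kappa{\cos\phi},\quad n=\sin\chi,\quad\tau=\tan^2\frac\phi2.
\]
Then $\frac23<D\leq1$ and $\frac13<d\leq1$. We have $F=\cos^23\theta=\alpha w^2$, so
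\begin{equation}\label{eq:Gplus}
G_j=\alpha\Bigl(w^2\bigl\langle(\omega^j_\theta)^{\otimes2}\bigr\rangle+\frac1{3x^2}\bigl\langle(\omega^j_t)^{\otimes2}\bigr\rangle\Bigr).
\end{equation}

\begin{lemma}\label{lem:elementary}
For $|\theta|<\pi/6$ the following hold.
\begin{enumerate}
\item $2/\alpha\geq1+w+2\sigma d+\frac29\sigma^2$.
\item $\phi'=\frac2{\sqrt3}\beta$, and $1-2x^2\leq\beta\leq\cos\phi$. Also $\tau\leq x^2/3$ and $|\varepsilon|\leq\frac4{\sqrt3}|x|$.
\item $n=2\sigma(1+\sigma\cos\chi)$ and $\chi'=2\sqrt3\,x(1+n)$. Also $2\sigma\leq n\leq\frac{12}5\sigma$ and $\cos\chi\geq\frac45$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use $1/\alpha=1-\frac53\sigma+\frac{\sigma^2}{9(1-\sigma)}$ and $2-\frac{10}3\sigma=1+w+2\sigma d$.

For (2), use $1-2x^2\leq\kappa\leq1-x^2=\cos^2\phi$, together with $\tau=x^2/(1+\cos\phi)^2$ and $\cos\phi\leq\cos^2(\phi/2)$.

For (3), put $N=\cos^4\theta+\sin^4\theta=1-2\sigma+2\sigma^2$. Then
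\[
n=\frac{2\sigma(1-\sigma)}N,\qquad1+n=\frac1N,\qquad\cos\chi=\frac\kappa N,\qquad\chi'=\frac{2\sin2\theta}N.
\]
These give the two identities, and $\frac{12}5\sigma-n=\frac{2\sigma(1-3\sigma)(1-4\sigma)}{5N}\geq0$. In particular $n\leq\frac35$.
\end{proof}

Let $c_1=\cos^2(\chi/2)$ and $c_2=\sin^2(\chi/2)$, so that $c_1^2+c_2^2=1-n^2/2$. Differentiating \eqref{eq:sweepplus} factor by factor, as in \eqref{eq:euler}, gives
\begin{equation}\label{eq:vel12}
\begin{aligned}
a^1_\theta+\ii a^2_\theta&=\phi'\bigl(e^{\ii t}-2xe^{-\ii t}-2x\tau e^{3\ii t}\bigr),\\
a^1_t+\ii a^2_t&=2\ii xe^{\ii t},\\
\tfrac12(b^1_\theta+\ii b^2_\theta)&=-\tfrac12\chi'e^{-\ii t}+\ii\bigl(c_1e^{\ii t}-c_2e^{-3\ii t}\bigr),\\
\tfrac12(b^1_t+\ii b^2_t)&=2\ii(1-\sigma)ne^{-\ii t}+\sqrt3\,x\bigl(c_1e^{\ii t}+c_2e^{-3\ii t}\bigr),
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:vel3}
\begin{aligned}
a^3_\theta&=-\varepsilon x\sin2t,& a^3_t&=2\cos\phi-1,\\
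\tfrac12b^3_\theta&=n\cos2t,&\tfrac12b^3_t&=\tfrac12-2(1-\sigma)\cos\chi+\sqrt3\,xn\sin2t.
\end{aligned}
\end{equation}
Below, $\mathbf e=(0,1)$.

\subsection{Verification of admissibility}

\begin{proposition}\label{prop:G12}
We have $G_1<I$ and $G_2<I$ for $0<\theta<\pi/6$.
\end{proposition}

\begin{proof}
Put
\[
H=\kappa+x,\qquad H_*=\kappa-x,\qquad J=1-\tfrac32x\cos\chi.
\]
Then $H,H_*>0$, $HH_*=w$ and $H^2+H_*^2=1+w$. Also $(h_1,v_1)=(\frac{\sqrt3}2H,\sigma+\frac32x)$.

The functions $\cos t,\sin t,\cos3t,\sin3t$ are orthogonal on $[0,\pi]$. Taking real parts in \eqref{eq:vel12} and using \eqref{eq:Gplus} and Lemma~\ref{lem:elementary}, we obtain
\begin{equation}\label{eq:G1}
\frac2\alpha G_1=\mathbf u^{\otimes2}+w^2\mathbf y^{\otimes2}+w^2\mathbf z^{\otimes2}+(1+w^2)\bigl(1-\tfrac12n^2\bigr)\mathbf e^{\otimes2},
\end{equation}
where
\begin{gather*}
\mathbf u=(H,u),\qquad u=\tfrac2{\sqrt3}\bigl(v_1-(1-\sigma)n/x\bigr)=\tfrac2{\sqrt3}\sigma J,\\
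\mathbf y=(y_1,y_2)=(1-2x)\phi'(h_1,v_1)-\tfrac12\chi'\mathbf e,\qquad
\mathbf z=2x\tau\phi'(h_1,v_1).
\end{gather*}
Imaginary parts give the same formula for $G_2$, with $\theta$ replaced by $-\theta$. It therefore suffices to bound \eqref{eq:G1} for $0<|x|<\frac12$.

\medskip\noindent\textbf{Step 1. The vector $\mathbf z$.}
We have $h_1^2+v_1^2=\frac54+\cos2\theta_1\leq\frac74$ and $4x^2w^2\leq\frac14$. Hence
\begin{equation}\label{eq:z}
w^2|\mathbf z|^2\leq\tfrac14\cdot\tfrac19x^4\cdot\tfrac43\cdot\tfrac74\leq\tfrac{28}{243}\sigma^2<\tfrac29\sigma^2.
\end{equation}

\medskip\noindent\textbf{Step 2. The vector $\mathbf y$.}
Since $2\sigma\leq|x|$, we have $H^2=1+2x-2x(x+2\sigma)\leq1+2x$. So $(1-2x)H^2\leq w=HH_*$, and
\[
0\leq y_1=\beta(1-2x)H\leq H_*.
\]
Next,
\[
\tfrac{\sqrt3}2y_2=\beta(1-2x)\sigma-3x^2-\tfrac32x\bigl[n+(1-\beta)(1-2x)\bigr].
\]
The first term lies in $[0,2x^2]$. By Lemma~\ref{lem:elementary}, the bracket lies in $[0,(\frac{22}5-4x)x^2]$. So the right side lies in $[-\frac{24}5x^2,-x^2]$ if $x>0$, and in $[-3x^2,\frac{19}5x^2]$ if $x<0$. In both cases $y_2^2\leq32x^4$.

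Now $1-w^2=4x^2(1+w)\geq8x^2w$. The Cauchy--Schwarz inequality with weights $w^2$ and $1-w^2$ gives
\begin{equation}\label{eq:y}
w^2\mathbf y^{\otimes2}\leq\diag\Bigl(y_1^2,\ \frac{w^2y_2^2}{1-w^2}\Bigr)\leq\diag\bigl(H_*^2,\ w(1-w)\bigr).
\end{equation}

\medskip\noindent\textbf{Step 3. The remaining terms.}
Insert \eqref{eq:z}, \eqref{eq:y} and $n\geq2\sigma$ into \eqref{eq:G1}:
\[
\frac2\alpha G_1<\bigl(1+w+\tfrac29\sigma^2\bigr)I+\begin{pmatrix}0&Hu\\Hu&u^2-2\sigma^2\end{pmatrix}.
\]
By Lemma~\ref{lem:elementary}(1), it suffices to show that the last matrix is at most $2\sigma d\,I$. This is the condition $H^2u^2\leq2\sigma d(2\sigma d+2\sigma^2-u^2)$, or equivalently
\begin{equation}\label{eq:last}
J^2\Bigl(\frac{H^2}d+2\sigma\Bigr)\leq3-5\sigma.
\end{equation}

If $x>0$, then $0<J\leq1-x$ and $d\geq1-\frac83x^2\geq(1-x)^2$. Also $H^2\leq\frac43(\kappa^2+3x^2)=\frac43$. The left side of \eqref{eq:last} is thus at most
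\[
\tfrac43+2x^2(1-x)^2\leq\tfrac43+\tfrac18<\tfrac74<3-5\sigma.
\]

If $x<0$, then $H_*\geq1-2x^2+|x|\geq1$, so $H\leq w\leq d$. Hence $H^2/d+2\sigma\leq1-2x^2$. Also $J^2\leq2+\frac92x^2$. Finally,
\[
3-5x^2-\bigl(2+\tfrac92x^2\bigr)(1-2x^2)=1-\tfrac{11}2x^2+9x^4>0,
\]
and $\sigma\leq x^2$. This proves \eqref{eq:last}.
\end{proof}

\begin{proposition}\label{prop:G3}
We have $G_3<I$ for $0<\theta<\pi/6$.
\end{proposition}

\begin{proof}
Here $(h_3,v_3)=(\sqrt3\,x,\frac32D)$. By \eqref{eq:Gplus} and \eqref{eq:vel3},
\begin{equation}\label{eq:G3}
G_3=\mathbf s^{\otimes2}+\tfrac12\alpha(1+w^2)n^2\,\mathbf e^{\otimes2}+\tfrac12\varepsilon^2x^2\cos^23\theta\,(h_3,v_3)^{\otimes2},
\qquad\mathbf s=\frac{\langle\omega^3_t\rangle}{2D\sin\theta}.
\end{equation}

\medskip\noindent\textbf{Step 1. The vector $\mathbf s=(s_1,s_2)$.}
Let $\delta=\cos\phi-1+\frac23\sigma$. From $\cos^2\phi=(1-\frac23\sigma)^2+\frac89\sigma^2$ we get
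\[
\tfrac49\sigma^2\leq\delta\leq\tfrac8{15}\sigma^2.
\]
Using $2\cos\phi-1=D+2\delta$ and $(1-\sigma)(1-\cos\chi)=\sigma n$, we find
\[
s_1=\cos\theta\Bigl(1+\frac{2\delta}D\Bigr),\qquad s_2=-(1-\eta)\sin\theta,\qquad\eta=\frac nD+\frac{3\delta}{2\sigma}.
\]
Since $(1-\sigma)/D\leq\frac98$ and $\delta/D\leq\frac1{20}$,
\[
s_1^2\leq1-\sigma+\tfrac98\cdot\tfrac{32}{15}\cdot\tfrac{21}{20}\sigma^2\leq1-\sigma d.
\]
Moreover $\frac83\sigma\leq\eta\leq\frac9{10}+\frac15$. Thus $|1-\eta|\leq d$ and $s_2^2\leq\sigma d^2$.

\medskip\noindent\textbf{Step 2. The other two terms.}
Lemma~\ref{lem:elementary} gives $\frac12\alpha(1+w^2)\leq1$ and $\frac12\varepsilon^2x^2\leq\frac83x^4$. Also $(h_3,v_3)^{\otimes2}\leq\diag(6x^2,\frac92)$. The last two terms of \eqref{eq:G3} therefore have sum at most $\diag(N_1,N_2)$, where
\[
N_1=16x^6\cos^23\theta,\qquad N_2=n^2+12x^4\cos^23\theta.
\]
We have
\[
x^2\cos^23\theta=\tfrac43(1-\sigma)^2\,\sigma(1-4\sigma)^2\leq\tfrac4{81}(1-\sigma)^2.
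\]
By convexity, $(1-\sigma)^4\leq d$ and $(1-\sigma)^3\leq1-\frac94\sigma$ on $[0,\frac14]$. Hence
\[
N_1\leq\tfrac{1024}{729}\sigma^2(1-\sigma)^4\leq\tfrac32\sigma^2d,\qquad
N_2\leq\tfrac{144}{25}\sigma^2+\tfrac{64}{81}\sigma(1-\sigma)^3\leq\tfrac45\sigma+4\sigma^2.
\]

\medskip\noindent\textbf{Step 3. Positivity.}
The matrix $I-\mathbf s^{\otimes2}-\diag(N_1,N_2)$ has first diagonal entry at least $\sigma d(1-\frac32\sigma)>0$. Its determinant is
\begin{align*}
(1-N_1-s_1^2)(1-N_2)-s_2^2(1-N_1)
&\geq\sigma d\Bigl[\bigl(1-\tfrac32\sigma\bigr)\bigl(1-\tfrac45\sigma-4\sigma^2\bigr)-d\Bigr]\\
&=\tfrac1{30}\sigma^2d\,(11-84\sigma+180\sigma^2).
\end{align*}
This is positive, since $84^2<4\cdot11\cdot180$.
\end{proof}

\subsection{Mod-$2$ minimization of $C_+$}

By Propositions~\ref{prop:G12} and~\ref{prop:G3}, the sweep \eqref{eq:sweepplus} is admissible. Theorem~\ref{thm:criterion} and scaling complete the answer to Question~\ref{q:main}.

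\begin{theorem}\label{thm:plus}
The cone $C_+$ is area-minimizing modulo $2$. Its intersection with any ball centred at the origin is the unique minimizer with that boundary.
\end{theorem}

\section{Borderline stability of $C_+$}\label{sec:stab}

For every unit normal of $M_+$ in $\mathbb S^7$, the shape operator has eigenvalues $\cot(j\pi/6)$, $1\leq j\leq5$ \cite{CR15}. Their squares sum to $20/3$. Let $\lambda_1$ be the lowest eigenvalue of the form $\int_{M_+}(|\nabla^\perp W|^2-\frac{20}3|W|^2)$ on normal fields. The six-dimensional cone $C_+$ is stable exactly when $\lambda_1\geq-4$, and strictly stable exactly when $\lambda_1>-4$. See \cite[Proposition 2.1]{DL24}, and \cite{Dim26} for more on strict stability in higher codimension.

\begin{proposition}\label{prop:stab}
We have $\lambda_1=-4$. Thus $C_+$ is stable but not strictly stable.
\end{proposition}

\begin{proof}
Theorem~\ref{thm:plus} gives $\lambda_1\geq-4$. For the reverse inequality we construct a test field.

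Let $\mathbf n_1=X_+'(0)$ and $\mathbf n_2=\zeta_+(\pi/4)\mathbf n_1$. They form an orthonormal basis of the normal plane at $X_+(0)$. By \eqref{eq:ZX}, the normal connection form of the frame $(\ell\mathbf n_1,\ell\mathbf n_2)$ is $\frac12(a^3-b^3)$.

For $\ell=(p,q)$, let $z_1+z_2e_3$ be the component of $\bar pq$ in $\operatorname{span}\{1,e_3\}$. Put $z=z_1+\ii z_2$ and $W=z_1\ell\mathbf n_1+z_2\ell\mathbf n_2$. The stabilizer of $X_+(0)$ is generated by $\zeta_+(\R)$ and $(e_1,e_1)$. Right multiplication by either leaves $W$ unchanged, so $W$ is a normal field on $M_+$.

Its covariant derivative is $dz+\frac{\ii}2(a^3-b^3)z$, which vanishes in the directions with $j=3$. At $\theta=0$ we have $|\omega^j|^2=\frac34(a^j)^2+\frac14(b^j)^2$ for $j=1,2$. Consequently
\[
|\nabla^\perp W|^2=2\bigl(\tfrac13+1\bigr)(1-|z|^2).
\]
Since $\bar pq$ is uniformly distributed on $\mathbb S^3$, the mean of $|z|^2=|W|^2$ is $\frac12$. The Rayleigh quotient of $W$ is therefore $\frac83-\frac{20}3=-4$.
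\end{proof}

\section{Full classification of focal cones}\label{sec:all}

The complex quadric among the $g=4$ cones is calibrated, but a calibration only compares it with oriented competitors. For completeness we treat it modulo $2$, by Morgan's projection method \cite{Mor84,Mor87}.

\begin{lemma}\label{lem:quadric}
The cone $\{z_1^2+z_2^2+z_3^2=0\}\subset\C^3$ is area-minimizing modulo $2$.
\end{lemma}

\begin{proof}
Consider the six complex lines $L$ spanned by $(1,\pm\ii,0)$, $(1,0,\pm\ii)$ and $(0,1,\pm\ii)$. Their orthogonal projections satisfy $\sum_LP_L=2I$. Let $\pi_L=I-P_L$.

On a real $4$-plane with normal plane $\nu$, the Jacobian of $\pi_L$ is at most $\frac12\tr_\nu P_L$, with equality if $\nu$ is complex. The quadratic form is affine on each translate of $L$, and nonconstant on almost every translate. So almost every fibre of $\pi_L$ meets the cone once.

Let $T$ be the truncated cone and let $S$ be a competitor. The current $\pi_{L\#}(S-T)$ is a compactly supported top-dimensional cycle in $L^\perp$, hence zero. Therefore
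\[
2\bM(T)=\sum_L\bM(\pi_{L\#}T)=\sum_L\bM(\pi_{L\#}S)\leq2\bM(S).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:all}
Both focal cones of every isoparametric hypersurface of a sphere with $g\geq2$ are area-minimizing modulo $2$.
\end{theorem}

\begin{proof}
For $g=2$ the cones are linear subspaces. For $g\geq3$ and $(m_1,m_2)\neq(1,1)$, Tang and Zhang \cite{TZ20} prove minimization by Lawlor's criterion. That criterion produces an area-nonincreasing retraction onto the cone, so it applies modulo $2$ whether or not the link is orientable.

For $(m_1,m_2)=(1,1)$ there is one foliation for each of $g=3,4,6$, up to congruence \cite{CR15,DN85}. If $g=3$, both cones are Veronese cones, which minimize modulo $2$ by \cite{Liu26}. If $g=4$, one cone is $C(2,3,1)$, which minimizes modulo $2$ by \cite{CJZ26}, and the other is the quadric of Lemma~\ref{lem:quadric}. If $g=6$, apply Theorems~\ref{thm:minus} and~\ref{thm:plus}.
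\end{proof}

The cones $C_\pm$ and $C(r+1,r+2,r)$ are each the union of the orbits through one wall of a Weyl chamber in the isotropy representation of a symmetric space. Theorem~\ref{thm:all} shows that all such cones minimize modulo $2$ in rank two. We do not know whether this holds in every rank.

\end{document}
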